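# Random regular graphs: Prescribed eigenvalues and determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the adjacency matrix of a uniformly random $d$-regular graph on $n$ vertices, with $d\ge3$ fixed. We show that each of the following events has probability at most $\exp(-n^c)$: a fixed number $\lambda\ne d$ is an eigenvalue with an eigenvector of large support; $\det A$ equals a given nonzero number; the graph has a given nonzero number of spanning trees. As a consequence we find, for every fixed $\lambda$, the asymptotic probability that $\lambda$ is an eigenvalue.

## 1. Introduction

Let $d\ge 3$ be fixed, and let $A$ be the adjacency matrix of a uniformly random simple $d$-regular graph on $n$ vertices, where $dn$ is even. A basic problem is to estimate the probability that $A$ satisfies a given algebraic equation, such as $\det(A-\lambda)=x$.

The most studied case is $\lambda=x=0$. Frieze and Vu asked whether $A$ is nonsingular with high probability. This was proved by Huang [9] and, for even $n$, by Mészáros [10] and by Nguyen and Wood [11]. Huang counted null vectors over finite fields and obtained a polynomial bound.

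**Theorem 1.1** ([9]). *There is $\delta=\delta(d)>0$ such that $\mathbf P(\det A=0)\le n^{-\delta}$ for large $n$.*

Two vertices have the same neighborhood with probability of order $n^{2-d}$, and Vu [13] asked for the sharp exponent. A recent preprint answers this question, and also treats relations among any bounded number of columns.

**Theorem 1.2** ([12]). *There is an explicit $a_d>0$ such that $\mathbf P(\det A=0)=(a_d+o(1))n^{2-d}$.*

These results concern the eigenvalue zero and probabilities of polynomial size. They leave open the corresponding question for other eigenvalues, and for relations among a growing number of columns. Our first result covers both.

**Theorem 1.3** (Supports of eigenvectors). *There are $c,C>0$, depending only on $d$, with the following property. Fix $\lambda\neq d$. For large $n$ and all $1\le w\le n^c$,*
$$\mathbf P(A\text{ has a $\lambda$-eigenvector with at least $w$ nonzero entries})\le (Cw/n)^{(d-2)w/2}.$$

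Call a graph $H$ a *$\lambda$-pattern* if it consists of the edges meeting the support of a $\lambda$-eigenvector of some finite simple $d$-regular graph. If there is no $\lambda$-pattern, then $\lambda$ is never an eigenvalue. Otherwise let $\beta(\lambda)$ be the minimum of $e(H)-v(H)$ over all $\lambda$-patterns.

**Corollary 1.4.** *If $\lambda\ne d$ has a pattern, then*
$$\mathbf P(\lambda\text{ is an eigenvalue of }A)=(\kappa(\lambda)+o(1))\,n^{-\beta(\lambda)},\qquad \kappa(\lambda)=\sum_H\frac{\prod_{v\in H}(d)_{\deg v}}{|\mathrm{Aut}\,H|\;d^{e(H)}}.$$
*The sum is over the finitely many isomorphism types of patterns attaining $\beta(\lambda)$, and $(d)_i$ is the falling factorial.*

For instance, $-1$ is an eigenvalue with probability $(\frac12d!(1-1/d)^{d-1}+o(1))n^{2-d}$. The case $\lambda=0$ is Theorem 1.2. We also obtain the large deviation rate of the corank.

**Corollary 1.5.** *If $r\to\infty$ and $r=n^{o(1)}$, then $\mathbf P(\operatorname{corank}A\ge r)=n^{-(1+o(1))\,r\,d(d-2)/(2d-2)}$.*

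Following a suggestion of Kalai, Vu [13] also posed the problem of bounding the probability that a random determinant takes a given nonzero value. Such values should be far less likely than zero. We prove this for regular graphs.

**Theorem 1.6** (Nonzero values). *There is $c=c(d)>0$ such that, for large $n$ and every $x\neq0$,*
$$\mathbf P(\det A=x)\le e^{-n^c},\qquad \mathbf P(\text{the graph has exactly $x$ spanning trees})\le e^{-n^c}.$$

All of these statements follow from the next one.

**Theorem 1.7** (Main theorem). *There is $c=c(d)>0$ with the following property. Fix a real algebraic integer $\lambda$. For $n\ge n_0(d,\lambda)$ and every $x\ne0$, each of these events has probability at most $e^{-n^c}$:*

- *(a) $\lambda\neq d$, and $A$ has a $\lambda$-eigenvector with more than $n^{2/3}$ nonzero entries;*
- *(b) $\det(A-\lambda)=x$;*
- *(c) $\lambda=d$, and the graph has exactly $x$ spanning trees.*

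We expect the true bound to be $e^{-\Omega(n)}$. Our method does not reach it, and we do not optimize $c$.

We now sketch the proof. Suppose that one of the events is too likely, and condition on it. We cut some random edges and study the inverse of the resulting matrix modulo a prime power $p^L$. There are three steps.

- *Inverse step.* Many ways of rejoining the cut edges lead back into the event. Each gives an equation for the inverse matrix, so its entries have entropy far below $L\log p$.
- *Reduction step.* When a vertex is added to a graph, its row in the inverse is a multiple of a sum of $d-1$ old rows. Entropy cannot grow under these sums for long. We deduce that, after some vertices are deleted, the entries are predictable modulo $p$.
- *Growth step.* A finer form of the same comparison shows that the entries are not predictable modulo $p$.

Several ingredients have precedents. Lemma 2.2 adapts the first moment computations of [9, 10], in the entropy form of Backhausz and Szegedy [1]. Resampling edges is used for the Green function in [2]. Deleting vertices and pinning coordinates are standard in work on the rank of sparse matrices [3, 5]. Entropy growth under convolution is central to [4, 8], and we use an inverse theorem of Green, Manners and Tao [7]. We do not use [12].

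*Notation.* Implied constants may depend on $d$ and $\lambda$. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, with natural logarithms. With $\mathrm{Hel}^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$, we have $\mathrm{TV}^2\le\mathrm{Hel}^2\le D$. We identify a graph with its adjacency matrix. The principal submatrix of $G$ on a list $J$ is $G[J]$.

## 2. Some properties of random regular graphs

We use the following standard facts; see [14].

- A uniform pairing of $dn$ half-edges gives a simple graph with probability tending to a positive constant, and this graph is then uniform.
- A random $d$-regular graph is connected with probability $1-o(1)$.
- It contains on average $(1+o(1))n^{v(H)-e(H)}\prod_v(d)_{\deg v}/(|\mathrm{Aut}\,H|d^{e(H)})$ copies of a fixed graph $H$.
- If a function of a uniform pairing of $N$ points changes by at most $b$ under a switching, then it deviates from its mean by $t$ with probability at most $2\exp(-\Omega(t^2/Nb^2))$.

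### 2.1. Configurations with legs

For $n/2\le m\le n$, an element $B$ of $\Omega(m,u)$ consists of a list of $u$ distinct half-edges in $[m]\times[d]$, called *legs*, and a perfect matching of the other half-edges. Let $v_l$ be the vertex carrying leg $l$, and let $\mathbf e_l$ be its basis vector. For a perfect matching $P$ of $[u]$, let $B+P$ be obtained by joining the legs according to $P$.

A function $z$ on $[m]$ is a *solution with data* $(a_l,b_l)_{l\le u}$ if
$$z(v_l)=a_l\quad(l\le u),\qquad (B-\lambda)z+\sum_l b_l\mathbf e_l=0 .$$
Thus the $\lambda$-eigenvectors of $B+P$ are the nonzero solutions with $b_l=a_{P(l)}$.

As in coding theory [6], a nonempty vertex set $W$ is a *stopping set* if no vertex outside $W$ without a leg sends exactly one edge into $W$. Over any field, the support of a nonzero solution is a stopping set. Unions of stopping sets are stopping sets.

**Lemma 2.1.** *Let $u\le n^{1/3}$ and $w\le n^{2/3}$. A uniform $B\in\Omega(m,u)$ has a stopping set of size $w$ with probability at most $(C(u+1))^{Cw}(w/n)^{(d-2)w/2}$, where $C=C(d)$.*

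*Proof.* Consider $W$, its neighbors, and the edges meeting $W$. Suppose this graph has $v\le(d+1)w$ vertices and $e$ edges, and carries $\ell$ legs. Counting legs in the degree, the vertices of $W$ have degree $d$ and the others have degree at least $2$. Hence $e-v+\ell\ge(d-2)w/2$.

There are at most $\binom nv3^{dv}(dv)^e$ choices for such a graph with its legs. Each is present with probability at most $(C/n)^e(Cu/n)^\ell$. The product is at most $(C(u+1))^{Cw}(v/n)^{e-v+\ell}$. Now sum over $v,e,\ell$. ∎

A function $z:[m]\to\mathbb F_q^r$ is *spread* if no nonzero linear functional of $z$ is constant outside a set of at most $n^{2/3}$ vertices. We prove the next lemma in Appendix A.

**Lemma 2.2.** *There are $\varepsilon,C>0$, depending only on $d$, with the following property. Let $q$ be prime, $\lambda\in\mathbb F_q$, $V=\mathbb F_q^r$ and $u,|V|\le n^\varepsilon$. For uniform $B\in\Omega(m,u)$, the expected number of spread $V$-valued solutions with given data is at most $n^{C|V|^{d+1}}|V|^{-u}$.*

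### 2.2. Consequences of the main theorem

Theorem 1.6 is contained in parts (b) and (c).

*Proof of Theorem 1.3.* We may assume that $\lambda$ is a real algebraic integer. Use Lemma 2.1 with $u=0$ for supports of size between $w$ and $n^{2/3}$, and use Theorem 1.7(a) for larger supports. The bound $e^{-n^c}$ is at most $n^{-dw}$ when $w\le n^{c/2}$. ∎

*Proof of Corollary 1.4.* Call $e(H)-v(H)=\sum_v(\frac12\deg v-1)$ the excess of $H$. A $d$-regular graph containing a $\lambda$-pattern has the eigenvalue $\lambda$. A pattern arising from a support of size $w$ has excess at least $(d-2)w/2$. By Theorem 1.3 with a large constant $w$, the probability in question equals, up to $O(n^{-\beta-1})$, the probability of containing a pattern of excess $\beta=\beta(\lambda)$.

Patterns have minimum degree at least $2$, and each component contains a vertex of degree $d$. So the union of two distinct copies of patterns of excess $\beta$ has excess greater than $\beta$. The Bonferroni inequalities finish the proof. ∎

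*Proof of Corollary 1.5.* Let $w$ be the size of the support of a generic null vector. Any $w$ columns of $A$ have rank at least $w/d$. To see this, repeatedly choose a column and a row in which it is nonzero, and discard all columns that are nonzero in that row. Hence corank at least $r$ forces $w\ge rd/(d-1)$, and Theorem 1.3 gives the upper bound.

For the lower bound, put $j=\lceil r/(2d-2)\rceil$. Consider the graphs formed by $j$ copies of $K_{d,d}$ and one connected graph on the remaining vertices. They have corank at least $r$. Their probability is $\Omega\big(\binom n{2dj}(dn)^{-d^2j}\big)$, which is $n^{-(1+o(1))d(d-2)j}$. ∎

### 2.3. The conditioned model

From now on put $K=n^c$, and suppose that one of the events in Theorem 1.7 has probability greater than $e^{-K}$. We derive a contradiction for large $n$.

A quantity is *small* if it is at most $K^{O(1)}$. A probability is *negligible* if it is at most $K^{O(1)}n^{-c_0}$. These exponents, including $c_0>0$, depend only on $d$. We choose $c$ last, so that small quantities are below any required power of $n$. In particular, a small quantity times a negligible one is $o(1)$.

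Let $\mathbb K=\mathbb Q(\lambda)$. Call a prime $\pi$ *admissible* if the minimal polynomial of $\lambda$ has a simple root modulo $\pi$. For each such prime fix an embedding $\mathbb K\subset\mathbb Q_\pi$. By the prime ideal theorem, $[y,2y]$ contains $\Omega(y/\log y)$ admissible primes. By taking norms, a nonzero element of $\mathbb Z[\lambda]$ whose conjugates have modulus at most $e^N$ vanishes modulo at most $O(N)$ of them.

Let $W(B)$ be the union of the stopping sets of $B$ of size at most $n^{2/3}$. There is an admissible prime $q\in[K^2,2K^2]$ such that the following set $\mathcal E\subset\Omega(n,0)$ has measure at least $e^{-2K}$. It consists of the simple configurations $A$ in our event that satisfy:

- (E1) No stopping set has size in $(K,n^{2/3}]$. In particular $|W(A)|\le K$.
- (E2) At most $n^{3/4}$ vertices have a cycle in their ball of radius $R_0=\lfloor\frac1{20}\log_dn\rfloor$.
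- (E3) The columns of $A-\lambda$ indexed by $W(A)$ have the same rank modulo $q$ as over $\mathbb K$.

Indeed, (E1) fails with probability at most $n^{-K/10}$ by Lemma 2.1. The count in (E2) has mean $O(n^{0.1})$ and changes by $O(n^{0.05})$ under a switching, so (E2) fails with probability $\exp(-\Omega(n^{0.4}))$. Given (E1), condition (E3) fails for only $O(K)$ primes, so we can choose $q$ by averaging.

We fix the small parameters
$$k=q^{d+2},\qquad m_0=q^{8d+12},\qquad L=m_0^2,\qquad M=L^{20}.$$

We use three random operations.

- A *cut* chooses a uniform list of distinct oriented edges of $A\in\Omega(n,0)$ and turns the $i$th into the legs $2i-1,2i$. Then $A=B+P_0$, where $P_0$ is the matching $\{1,2\},\{3,4\},\dots$.
- A *shuffle* permutes a specified set of labels uniformly.
- A *peel* maps $\Omega(m,u)$ to $\Omega(m-1,u+d-2)$. If $v_u$ has no loop and no other leg, delete it and renumber the vertices in order. The $d-1$ freed half-edges become the last legs, in uniformly random order. Otherwise the peel *fails*, and outputs an independent uniform configuration.

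Each operation carries uniform measure to uniform measure. For a successful peel, this holds because every output has the same number of preimages.

An *ensemble* is the law obtained from a uniform $A\in\mathcal E$ by cutting a small number of edges and applying a fixed sequence of shuffles and peels of small length. Every ensemble therefore has density at most $e^{2K}$ with respect to uniform measure.

**Lemma 2.3.** *In any ensemble, outside a negligible event, no peel fails, the legs lie on distinct vertices, $W(B)=W(A)$, and no leg lies on or next to $W(B)$.*

*Proof.* Condition on $A$ and on the shuffles. Generate each cut edge as the image of the root edge of a $d$-regular tree under an independent uniform covering map onto $A$. Use these maps to order the freed half-edges. Until a collision occurs, the deleted vertices are the images of a deterministic small set of tree vertices.

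Put $R_1=\lfloor R_0/10\rfloor$. Let $\mathcal N$ be the $(R_1+2)$-neighborhood of this set and of the root edges, so that $|\mathcal N|^2\le K^{O(1)}n^{0.01}$. Each tree vertex has a uniform image, and vertices in different trees have independent images.

Two vertices of one tree at distance $l\ge1$ map to the ends of a stationary nonbacktracking walk. With probability at least $1-n^{-1/4}$, its position $\min(l,R_0)$ steps before the end has an acyclic $R_0$-ball. In that case the walk cannot close if $l\le R_0$, and otherwise it closes with probability at most $(d-1)^{-R_0}=O(n^{-1/40})$.

So, outside a negligible event, $\mathcal N$ maps injectively and avoids $W(A)$. Then no peel fails and $W(A)\subset W(B)$. Moreover, the $R_1$-ball in $B$ around each leg is a tree containing no other leg.

By Lemma 2.1 and the density bound, we may also assume that $B$ has no stopping set of size in $(K,n^{2/3}]$. Suppose a stopping set $W$ contains or neighbors a leg vertex, and root the tree at that vertex. Each vertex of $W$ in the tree has at least two children. Each of these lies in $W$ or has a child in $W$. Hence $|W|\ge2^{R_1/2-2}>K$. Thus stopping sets of size at most $K$ stay away from the legs, and they are stopping sets of $A$. ∎

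We work on the event of Lemma 2.3. Call a solution *local* if it is supported in $W(B)$. Local solutions have zero data. By (E3), the local solutions modulo $q$ are exactly the reductions of those over $\mathbb Z_q$. We record that
$$\text{a nonlocal solution over $\mathbb F_q$ is spread, provided that $a_1=0$ when $\lambda=d$.}\tag{2.1}$$
Indeed, suppose that $z=\xi$ outside at most $n^{2/3}$ vertices. Then $(d-\lambda)\xi=0$, so the support of $z-\xi$ is empty or a stopping set. It lies in $W(B)$, and hence $\xi=a_1$. So $\xi=0$ whether or not $\lambda=d$, and $z$ is local.

Suppose a $\mathbb Q_q$-space of solutions contains all local solutions. Extend a $\mathbb Z_q$-basis of its integral local vectors to a basis of all its integral vectors. We call the added vectors a *reduced basis*. No nonzero combination of their reductions modulo $q$ is local.

**Corollary 2.4.** *Fix a rational subspace $\mathcal L$ of data, of dimension at most $u-k$, on which $a_1=0$. In any ensemble, outside a negligible event, every solution over $\mathbb K$ with data in $\mathcal L$ is local.*

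*Proof.* Otherwise a reduced basis and (2.1) give a spread solution whose data lie in the reduction of $\mathcal L$ modulo $q$. By Lemma 2.2, this has probability at most $e^{2K}n^{Cq^{d+1}}q^{-k}$. ∎

### 2.4. The Green function

Call the first $k$ legs *anchors*. Let $\Pi$ be the coordinate projection onto their vertices and $W(B)$. For an integer $\tau$ and an admissible prime $p$, put
$$G=(B-\lambda+\tau\Pi)^{-1}\pmod{p^L}.$$
Set $G=0$ if the inverse does not exist. We index $G$ by legs through their vertices. Immediately after a cut, we define $\widehat G$ in the same way with $A$ in place of $B$.

Apply Corollary 2.4 with $a_1=\dots=a_k=0$ and $b=0$. It shows that, outside a negligible event, no nonzero null vector of $B-\lambda$ is killed by $\Pi$. Taking the imaginary part of the associated quadratic form, we see that $B-\lambda+i\Pi$ is invertible. So $\det(B-\lambda+\tau\Pi)$ is a nonzero polynomial in $\tau$ of degree at most $k+K$. The same holds for $A$, using $b_l=a_{P_0(l)}$.

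*Choice of $\tau$ and $p$.* We will use a small number of ensembles, none depending on $\tau$ or $p$. By averaging, fix $\tau\in[n]$ so that in each of them these determinants vanish with negligible probability.

We will also use a small number of random nonzero elements of $\mathbb Z[\lambda]$ that do not depend on $p$. They are these determinants and certain minors named in Sections 3 and 6. After clearing denominators, their conjugates have modulus at most $\exp(nK^{O(1)})$. By averaging again, fix an admissible $p\in[n^2,2n^2]$ so that each is a unit modulo $p$ outside a negligible event.

We can now state the three steps.

**Theorem 2.5** (Inverse step). *Let $S=M^{10}$. Cut $5S$ edges and shuffle the labels other than the anchors. Then $H(G[\text{all legs}])=o(S^2L)$.*

**Theorem 2.6** (Reduction step). *There is a small family $\mathcal F$ of ensembles, independent of $\tau$ and $p$, in each of which the last $2M^{14}$ legs are exchangeable and are not anchors. For some member of $\mathcal F$, every list $J$ of at most $2M^{12}$ of these legs satisfies $H(G[J]\bmod p)=o(M^{24})$.*

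**Theorem 2.7** (Growth step). *For every member of $\mathcal F$, some such list satisfies $H(G[J]\bmod p)=\Omega(M^{24})$.*

Theorem 2.5 is used to prove Theorem 2.6. The last two statements contradict each other, and this proves Theorem 1.7.

## 3. Proof of Theorem 2.5

We first cut only $m_0+2$ edges, so that $u=2m_0+4$. Let $f$ be the last cut edge.

Given $B$, choose $P_1,\dots,P_4$ independently and uniformly among the matchings $P$ with $B+P\in\mathcal E$. Put $A_j=B+P_j$. Let $\varphi(B)$ be the fraction of matchings with this property. By symmetry of the labels,
$$\mathbf P\big(\varphi(B)<e^{-2K}/n\big)\le e^{2K}\,\mathbf E_{\rm unif}\big[\varphi\mathbf 1_{\varphi<e^{-2K}/n}\big]\le1/n .$$
Outside this event, $(B,P_1,\dots,P_4)$ has density at most $e^{10K}n^4$ with respect to the uniform product measure. Thus events of product measure $O(e^{-k/2})$ are negligible.

### 3.1. Boundary values are in general position

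A solution *fits* $P_j$ if $b_l=a_{P_j(l)}$ for all $l\notin f\cup P_j(f)$. When $\lambda=d$ we also require $a_1=0$. For a cut edge $e$, viewed as a pair of labels, put
$$c^j_e(z)=\big(a_{P_j(l)}-a_{P_0(l)}\big)_{l\in e}.$$

**Lemma 3.1.** *The following holds outside a negligible event. Let $r\in\{1,2\}$. For each $j\le4$, let $z^{j,1},\dots,z^{j,r}$ be solutions over $\mathbb K$ that fit $P_j$ and are independent modulo local solutions. Let $\Delta$ be a nonzero polynomial over $\mathbb K$ of degree at most $4$ in $8r$ variables. Then $\Delta$ vanishes at $(c_e^j(z^{j,i}))_{j,i}$ for at most a fraction $6/q$ of the cut edges $e$.*

*Proof.* We first establish three statements over $\mathbb F_q$. Each fails on a set of product measure $O(e^{-k/2})$. Solutions are counted together with their data.

(i) *At most $e^k$ spread solutions fit $P_j$, and each takes every value at fewer than $u/8$ legs.* At most $q^{u+4}$ data fit $P_j$. At most $2^uq^{7u/8+5}$ of them repeat a value of $a$ at least $u/8$ times. Now use Lemma 2.2 and Markov's inequality.

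(ii) *No spread solution fitting $P_j$ has the same data as a sum $\sum_{i<j}z_i$, where $z_i$ fits $P_i$ and is zero or spread.* Condition on $B,P_1,\dots,P_{j-1}$. By (i), we need only consider $(e^k+1)^3$ data, none with a frequent value of $a$. For each of them, expose in turn the $P_j$-partners of $\lfloor u/5\rfloor$ unmatched legs $l\notin f$. Each partner must lie in $f$ or carry the value $b_l$. This has conditional probability at most $(u/8+2)/(u/2)\le1/3$. A union bound proves (ii).

(iii) *If $z=(z^{j,i})$ is spread and each $z^{j,i}$ fits $P_j$, then the conclusion holds for all nonzero polynomials over $\mathbb F_q$ of degree at most $4$.* Put $V=\mathbb F_q^{4r}$, and take $a\in V^u$ uniform. If $e$ belongs to none of $P_1,\dots,P_4$, its $8r$ differences are independent and uniform. By the Schwartz–Zippel lemma, a fixed $\Delta$ therefore vanishes at $e$ with probability at most $4/q+4/(u-1)\le5/q$.

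The number of edges at which $\Delta$ vanishes changes by $O(1)$ under a change of one $a_l$ or a switching of one $P_j$. So their fraction exceeds $6/q$ with probability $\exp(-\Omega(u/q^2))$. There are $q^{O(1)}$ polynomials, and at most $|V|^4$ choices of $b$ for each $a$. By Lemma 2.2, statement (iii) fails with probability at most $n^{O(q^{8d+8})}\exp(-\Omega(u/q^2))$, as required.

Now take solutions over $\mathbb K$. For each $j$, replace them by a reduced basis of the space that they span together with the local solutions. This transforms the $8r$ differences by an invertible linear map independent of $e$. Scale the transformed polynomial to be integral and nonzero modulo $q$.

By (2.1) and (ii), each nonzero combination of the $4r$ reductions has nonzero data. It is therefore nonlocal, and hence spread. So (iii) applies. ∎

### 3.2. Recovering four entries

Let $e$ be the second last cut edge. Let $\mathcal I$ list the leg vertices, followed by $W(A)$ in increasing order. Write $y=\widehat G[e,f]$ for the $2\times2$ block with rows in $e$ and columns in $f$.

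**Lemma 3.2.** *The entropy of $y$, given all entries of $\widehat G[\mathcal I]$ outside $y$ and its transpose, is $o(L)$.*

*Proof.* Put $N=\mathbf e_1\mathbf e_1^{\mathsf T}$ in case (c), and $N=0$ otherwise. For $0\le j\le4$ define the following matrices on $\mathcal I$:
$$E_j=P_j-P_0-\tau\Pi+N,\qquad Q_j=1+\widehat G[\mathcal I]E_j.$$
Then $A_j-\lambda+N=(A-\lambda+\tau\Pi)+E_j$, where $A_0=A$.

We first define $2\times2$ matrices $T_1,\dots,T_4$ that are linearly independent with probability $1-O(1/q)$.

*Case (a).* For each graph in $\mathcal E$, fix a $\lambda$-eigenvector with more than $n^{2/3}$ nonzero entries, chosen from a kernel basis given by Cramer's rule. Such a basis vector exists by (E1). Let $z^j$ be the vector chosen for $A_j$, and put
$$T_j=c_e^j(z^j)\,c_f^j(z^j)^{\mathsf T}.$$
The cut edges are exchangeable, and $z^j$ depends only on $A_j$. So Lemma 3.1 gives $\det(c_f^1,c_f^2)\det(c_f^3,c_f^4)\ne0$ with probability $1-O(1/q)$. In that case $\det(T_1,\dots,T_4)$ is a nonzero polynomial in the $c_e^j$, as one sees by taking $c_e^1=c_e^2=(1,0)$ and $c_e^3=c_e^4=(0,1)$. Apply the lemma again.

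*Cases (b) and (c).* Put $G_j=(A_j-\lambda+N)^{-1}$. This exists because the determinant is $\pm x$, by the matrix-tree theorem in case (c). For $l\in f$ put
$$z^{j,l}=G_j(\mathbf e_{P_j(l)}-\mathbf e_{P_0(l)}).$$
These solutions fit $P_j$. In case (c), summing the coordinates of the defining equation gives $a_1=0$. There are no nonzero local solutions in these two cases, so the two vectors are independent modulo local solutions if $f\notin P_j$.

A uniform matching shares at least $i\le u/4$ edges with $P_0$ with probability at most $1/i!$. Take $i=\lceil u/q\rceil$ and use the density bound and exchangeability. It follows that, with probability $1-O(1/q)$, no $P_j$ with $j\ge1$ contains $f$ or joins $e$ to $f$. Then
$$T_j:=(E_j-E_jG_jE_j)[e,f]$$
has the columns $-c_e^j(z^{j,l})$, $l\in f$. Lemma 3.1 with $r=2$, and exchangeability of the cut edges other than the first and the last, give the required independence.

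Call an outcome *good* if all the above conclusions hold, $\widehat G$ exists, the $T_j$ are $p$-integral and independent modulo $p$, and each $A_j-\lambda+N$ keeps its rank modulo $p$. By the choice of $p$, an outcome is good with probability $1-O(1/q)$.

We claim that, on good outcomes, $y$ is determined by the other entries, the four matchings, and $y\bmod p$. Take two good outcomes that share these data. Suppose their blocks satisfy $y'\equiv y\pmod{p^i}$, where $1\le i<L$. By induction, it suffices to show that
$$\langle T_j,y'-y\rangle\equiv0\pmod{p^{i+1}}\qquad(1\le j\le4).\tag{3.1}$$

In case (a), restriction to $\mathcal I$ identifies $\ker(A_j-\lambda)$ with $\ker Q_j$, both over $\mathbb Z_p$ and over $\mathbb F_p$. Let $w$ be the restriction of $z^j$, and put $\zeta=E_jw$. By symmetry $\zeta^{\mathsf T}Q_j=0$. Since the rank is preserved in the second outcome, there is $w'\equiv w\pmod p$ with $Q'_jw'=0$. Hence
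$$0=\zeta^{\mathsf T}(Q_j'-Q_j)w'\equiv\zeta^{\mathsf T}(\widehat G'-\widehat G)\zeta\equiv2\langle T_j,y'-y\rangle\pmod{p^{i+1}}.$$

In cases (b) and (c), we have $\det Q_j=\det Q_0$. This is a unit and does not involve $y$. Since $E_jQ_j^{-1}=E_j-E_jG_jE_j$, expanding to first order gives
$$\det Q'_j\equiv\det Q_j\,\big(1+2\langle T_j,y'-y\rangle\big)\pmod{p^{i+1}}.$$
This proves (3.1) in all cases.

The conditional entropy of $y$ is thus at most
$$4u\log u+4\log p+\log2+O(q^{-1}L\log p)=o(L).\qquad∎$$

Now cut $5S$ edges. Reveal the entries of $\widehat G[\mathcal I]$ that have an index in $W(A)$ or in the first $m_0$ edges, together with the diagonal $2\times2$ blocks. This costs entropy $O(Sm_0L\log p)=o(S^2)$. By Lemma 3.2, each of the remaining $O(S^2)$ blocks costs $o(L)$.

Outside a negligible event, the block of $G$ on the legs is $(1-\widehat GP_0)^{-1}\widehat G$, where $\widehat G$ is restricted to the legs. The shuffle costs a further $O(S\log S)$. This proves Theorem 2.5. ∎

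## 4. Entropy under the deletion of vertices

### 4.1. A sequence of ensembles

Let $S,U,T$ be small, with $M\le S$ and $4S\le U\le S^2$. In this section $G$ is read in a ring $\mathcal R$, which is either $\mathbb Z/p^L$ or $\mathbb F_p$. Put $F=3S\log|\mathcal R|$.

We start from an ensemble $\mu_0$ whose labels form three consecutive groups:

- *fixed* legs, which include the anchors;
- exchangeable *pool* legs $j_1,\dots,j_U$;
- at least $U$ *spare* legs.

The last leg is the *tip*. Legs created by a peel are spare.

Given $\mu_{t-1}$, let $\tilde\mu_t$ be the result of a peel. Let $\bar\mu_t$ be the result of then shuffling all spare labels, and put $\kappa_t=D(\tilde\mu_t\|\bar\mu_t)$. If $\kappa_t\le1/U$, set $\mu_t=\tilde\mu_t$. Otherwise set $\mu_t=\bar\mu_t$, and call $t$ a *restart*. The pool remains exchangeable, and the construction does not involve $\tau$ or $p$.

Relative entropy with respect to uniform measure is initially at most $2K$. A peel does not increase it, and a restart lowers it by exactly $\kappa_t$. Hence
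$$\sum_{\text{restarts}}\kappa_t\le2K,\qquad\sum_{t\le T}\kappa_t\le2K+T/U.\tag{4.1}$$

We need two comparison lemmas, which are proved in Appendix B.

**Lemma 4.1.** *Let $P,Q$ be two laws for $(X,Y,Z)$, where $X$ takes at most $e^F$ values. Let $I_P,I_Q$ be the corresponding values of $I(X;Y\mid Z)$. For $0\le\theta\le1$ and $\alpha=\sum(P-(1+\theta)Q)_+$,*
$$I_P\le(1+\theta)I_Q+\alpha F+6\sqrt{\alpha+\theta}.$$
*Here $\alpha=\mathrm{TV}(P,Q)$ if $\theta=0$, and $\alpha\le6\,\mathrm{Hel}^2(P,Q)/\theta$ if $\theta>0$.*

Taking $Y=X$ gives the same bound for conditional entropy.

**Lemma 4.2.** *Let $s\le2S$ and $i\le d-1$. Under $\bar\mu_t$, the law of $G[j_1,\dots,j_{s+i}]$ is within squared Hellinger distance $O(K/U)$ of the law of the block on $j_1,\dots,j_s$ and the last $i$ spare legs.*

### 4.2. The main inequality

Put $Z_s=G[j_1,\dots,j_s]$. Given further legs $x_1,\dots,x_{d-1}$, define
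$$X=\big(G(x_{d-1},j_l)\big)_{l\le s},\qquad Y=\sum_{i\le d-2}\big(G(x_i,j_l)\big)_{l\le s},$$
$$g=G(x_{d-1},x_{d-1}),\qquad \chi=\big(G(x_{d-1},x_i)\big)_{i\le d-2},\qquad Z^+=G[j_1,\dots,j_s,x_1,\dots,x_{d-2}].$$
The *gain* and the *loss* are
$$\gamma=I(X+Y;Y\mid Z_s),\qquad\delta=I(X,g;Z^+\mid Z_s)+H(\chi\mid Z^+,X).$$
Note that $I(X;Y\mid Z_s)\le\delta$.

Let $\gamma_t(s)$ and $\delta_t(s)$ be their values under $\mu_t$ when $x_i=j_{s+i}$. A bar on these quantities denotes the average over $S\le s<2S$. Under $\mu_t$ we also put
$$r_t(s)=H(Z_{s+1}\mid Z_s),\qquad\rho_t=\frac{r_t(S)}S,\qquad\Psi_t=\frac1S\sum_{s=S}^{2S-1}H\big(G[j_1,\dots,j_s,\mathrm{tip}]\big).$$

**Lemma 4.3.** *We have $r_t(s)\le s\rho_t$ for $S\le s\le3S$. Moreover, $\bar\delta_t\le4d\rho_t$ and $\rho_t\le3\Psi_t/S^2$.*

*Proof.* We omit $t$. Let $h(s)$ be the entropy of $G(j_{s+2},j_{s+1})$, given $Z_{s+1}$ and the entries $G(j_{s+2},j_l)$ with $l\le s$. The chain rule and exchangeability give
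$$(s+1)h(s)\le r(s+1)\le r(s)+h(s).$$
So $r(s)/s$ is nonincreasing, and $h(s)\le\rho$ for $s\ge S$. This proves the first claim. It also gives $\Psi\ge H(Z_S)\ge\rho S(S-1)/2$, which proves the last.

Conditioning reduces entropy, so $H(\chi\mid Z^+,X)\le(d-2)h(s)$. Hence $H(X,g\mid Z^+)\ge r(s+d-2)-(d-2)h(s)$, and
$$\delta(s)\le r(s)-r(s+d-2)+2(d-2)\rho .$$
On averaging over $s$, the first two terms telescope to at most $2(d-2)\rho$. ∎

**Theorem 4.4.** *There are $\varepsilon_t\ge0$ such that, for $1\le t\le T$,*
$$\Psi_{t-1}\ge\Psi_t+\tfrac12\bar\gamma_t-8d\rho_t-\varepsilon_t,\qquad\sum_{t\le T}\varepsilon_t\le o(T)+O\big(FK\log n\,(T/U+\sqrt U)\big).$$

*Proof.* Work under $\tilde\mu_t$, and let $x_1,\dots,x_{d-1}$ be the legs just created. Let $v$ be the deleted vertex, let $G^-$ be the Green function before the peel, and put $\mathbf y=\sum_i\mathbf e_{x_i}$. Outside a negligible event, $\sigma=-\lambda-\mathbf y^{\mathsf T}G\mathbf y$ is a unit. Schur's formula then gives
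$$G^-(v,v)=\sigma^{-1},\qquad G^-(v,j_l)=-\sigma^{-1}(X+Y)_l,$$
$$G^-[j_1,\dots,j_s]=Z_s+\sigma^{-1}(X+Y)(X+Y)^{\mathsf T}.$$
Thus $G^-[j_1,\dots,j_s,v]$ determines $(Z_s,X+Y,\sigma)$. The exceptional event costs entropy $o(1)$.

Given $Z^+$ and $\chi$, the variables $\sigma$ and $g$ determine each other. Therefore
$$H(X+Y\mid Z_s)=H(X\mid Y,Z_s)+\gamma\ge H(X\mid Z^+)+\gamma,$$
$$H(\sigma\mid Z_s,X+Y)\ge H(g\mid Z^+,X,\chi)\ge H(g\mid Z^+,X)-H(\chi\mid Z^+,X).$$
Adding these, we obtain
$$H\big(G^-[j_1,\dots,j_s,v]\big)\ge H(Z_s,X,g)+\gamma-\delta-o(1).\tag{4.2}$$

We next replace the new legs by pool legs in $\gamma$ and $\delta$. By Lemma 4.2, the two block laws are at squared Hellinger distance $O(\kappa_t+K/U)$. Apply Lemma 4.1 with $\theta=1/\log n$, and use $\sqrt\alpha\le\alpha F+1/F$. This gives
$$\gamma-\delta\ge\tfrac12\gamma_t(s)-2\delta_t(s)-O\big(F\log n\,(\kappa_t+K/U)\big)-o(1).$$

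If $t$ is not a restart, the average of $H(Z_s,X,g)$ in (4.2) is $\Psi_t$. At a restart the law of $Z_s$ is unchanged. Lemma 4.1 with $\theta=0$ then shows that $H(X,g\mid Z_s)$ changes by at most
$$F\sqrt{\kappa_t}+6\kappa_t^{1/4}=O(F\sqrt U\,\kappa_t),$$
since $\kappa_t>1/U$. Now average over $s$, and use Lemma 4.3 and (4.1). ∎

## 5. Reduction modulo $p$, proof of Theorem 2.6

For random variables $\xi,\eta$ in a finite abelian group, let $\xi',\eta'$ be independent copies and put
$$d_{\rm ent}(\xi,\eta)=H(\xi'-\eta')-\tfrac12H(\xi)-\tfrac12H(\eta).$$

**Theorem 5.1** ([7], Proposition 1.3). *There is an absolute constant $\varepsilon_0>0$ with the following property. If $d_{\rm ent}(\xi,\eta)\le\varepsilon_0$, then there is a subgroup $\Gamma$ whose uniform distribution $U_\Gamma$ satisfies $d_{\rm ent}(\xi,U_\Gamma)\le12\,d_{\rm ent}(\xi,\eta)$.*

**Corollary 5.2.** *For $\xi,\eta$ with values in $\mathbb Z/p^L$,*
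$$H(\xi\bmod p)\le H(\xi)/L+O\big(d_{\rm ent}(\xi,\eta)\log p\big).$$

*Proof.* Write $\partial=d_{\rm ent}(\xi,\eta)$. We may assume $\partial\le\varepsilon_0$. We have
$$H(\xi'-U_\Gamma)=H(\xi\bmod\Gamma)+\log|\Gamma|\ge\max\big(H(\xi),\log|\Gamma|\big).$$
So Theorem 5.1 gives $|H(\xi)-\log|\Gamma||\le24\partial$ and $H(\xi\bmod\Gamma)\le24\partial$. If $\Gamma$ is the whole group, the first bound gives $\log p\le(H(\xi)+24\partial)/L$. Otherwise $\Gamma$ consists of multiples of $p$, and the second bound applies. ∎

Apply Section 4 to the ensemble of Theorem 2.5, with
$$\mathcal R=\mathbb Z/p^L,\qquad S=M^{10},\qquad U=4S,\qquad T=S^{3/2}.$$
Let $\mathcal F=\{\bar\mu_t:T/2\le t\le T\}$. Each member has at least $T/2\ge2M^{14}$ exchangeable spare legs.

Note that $KL\log^2n\le S^{0.01}$ and $\rho_t\le2L\log p$. Hence $\sum_t(8d\rho_t+\varepsilon_t)\le S^{1.6}$. Also $\Psi_0=o(S^2L)$ by Theorem 2.5. So Theorem 4.4 shows that every $\Psi_t$, and also $\sum_t\bar\gamma_t$, is $o(S^2L)$. By Lemma 4.3, we can fix $t\in[T/2,T]$ and $s\in[S,2S)$ such that
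$$\gamma+\delta\le S^{0.51},\qquad H(X\mid Z_s)=o(SL).\tag{5.1}$$
Here and below $x_i=j_{s+i}$.

We examine one coordinate at a time. Let $\mathcal W_l=(Z_s,X_{<l},Y_{<l})$ and $I_l=I(X_l;Y_l\mid\mathcal W_l)$. The chain rule gives $\sum_lI_l\le\delta$ and
$$\sum_lH(X_l+Y_l\mid\mathcal W_l)\le H(X+Y\mid Z_s)\le H(X\mid Z_s)+\gamma .$$
It also gives
$$\sum_lH(X_l\mid\mathcal W_l)\ge H(X\mid Y,Z_s),\qquad\sum_lH(Y_l\mid\mathcal W_l)\ge H(Y\mid X,Z_s).$$
Both right sides are at least $H(X\mid Z^+)\ge H(X\mid Z_s)-\delta$. For the second, condition on all but one summand of $Y$ and use exchangeability.

Let $\partial_l$ be the average, over $\mathcal W_l$, of $d_{\rm ent}$ between the conditional laws of $X_l$ and $-Y_l$. Making $X_l$ and $Y_l$ conditionally independent changes their joint law with $\mathcal W_l$ by at most $\sqrt{I_l}$ in total variation. By Lemma 4.1, concavity and (5.1),
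$$\sum_l\partial_l\le\gamma+\delta+O\Big(L\log p\sum_lI_l^{1/4}\Big)\le S^{0.9}.$$
Corollary 5.2 now yields
$$\sum_lH(X_l\bmod p\mid\mathcal W_l)\le H(X\mid Z_s)/L+O(S^{0.9}\log p)=o(S).$$

Removing $Y_{<l}$ from the conditioning increases this sum by at most $I(X;Y\mid Z_s)\le\delta$. By exchangeability of $j_1,\dots,j_s$, every term is then at least the last one. Hence
$$H(X_s\bmod p\mid Z_s,X_{<s})=o(1).$$

This is a statement about $j_1,\dots,j_{s-1}$ and two further pool legs. By Lemmas 4.2 and 4.1, it remains true under $\bar\mu_t$ when those two legs are replaced by spare legs $a,b$. So $G(a,b)\bmod p$ has entropy $o(1)$, given $Z_{s-1}$, the diagonal entries at $a$ and $b$, and their rows on $j_1,\dots,j_{s-1}$.

For a list $J$ of at most $2M^{12}=2S^{1.2}$ spare legs, we conclude that
$$H(G[J]\bmod p)\le4S^2L\log p+|J|F+o(M^{24})=o(M^{24}).\qquad∎$$

## 6. Growth of entropy, proof of Theorem 2.7

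The next lemma says that a random vector has large entropy if its law is nearly invariant under many independent translations.

**Lemma 6.1.** *Let $S$ be large, and let $X,Y$ take values in $\mathbb F_p^s$. Suppose that $\mathbf P(Y\in V_Z)\le0.6$ for every subspace $V_Z$ of dimension at most $S/2$ that is a function of $Z$. Then*
$$I(X;Y\mid Z)+I(X+Y;Y\mid Z)+H(X\mid Z)/S\ge10^{-4}.$$

*Proof.* Assume that both mutual informations are below $10^{-4}$. Let $\mu_z$ and $\nu_z$ be the laws of $X$ and $X+Y$ given $Z=z$. Let $\mathcal G_z$ be the set of $y$ for which the translate $\mu_z+y$ is within $1/4$ of $\nu_z$ in total variation. The inequalities of Pinsker and Markov give $\mathbf P(Y\in\mathcal G_Z)\ge0.9$. So, with probability at least $0.3$, the span of $\mathcal G_Z$ has dimension greater than $S/2$.

Fix such a $z$. There are at least $S/2-1$ independent differences $w$ of elements of $\mathcal G_z$. Each satisfies
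$$\sum_x\min\big(\mu_z(x),\mu_z(x+w)\big)\ge1/2 .$$
On a line with direction $w$, this sum is at most twice the mass outside the heaviest point of the line. So the best guess of $X$ from $X\bmod\langle w\rangle$ succeeds with probability at most $3/4$. Hence $H(X\mid X\bmod\langle w\rangle,\,Z=z)\ge\log(4/3)$.

The chain rule, in a basis containing these differences, gives $H(X\mid Z)\ge0.3(S/2-1)\log(4/3)$. ∎

Apply Section 4 to a member of $\mathcal F$, now with
$$\mathcal R=\mathbb F_p,\qquad S=M^{12},\qquad U=M^{14},\qquad T=S^2.$$
Divide its last $2U$ legs equally into pool and spare legs, and treat all other legs as fixed. Theorem 4.4 holds with $\sum_t\varepsilon_t=o(S^2)$.

We check the hypothesis of Lemma 6.1 for each $t$ and $s$. Take $S$ disjoint groups of $d-2$ pool legs after $j_s$. Let $Y_1,\dots,Y_S$ be the sums of their rows on $j_1,\dots,j_s$. We claim that these vectors have rank at least $S-k-K$ outside a negligible event.

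First work over $\mathbb K$. If the claim fails, there is a nonzero vector $z=G\sum_{l\le S}\theta_l\mathbf e_{j_l}$ such that $\Pi z=0$ and $z$ sums to zero on each group. It is a nonlocal solution. Its data $b$ are supported on $j_1,\dots,j_S$, and its data $a$ satisfy $S+k$ independent linear conditions, including $a_1=0$. This defines a fixed space of dimension $u-k$, so Corollary 2.4 applies. By the choice of $p$, a nonzero minor of size $S-k-K$ remains nonzero modulo $p$. This proves the claim.

Consequently at least $S/2-k-K$ of the $Y_i$ lie outside any subspace of dimension at most $S/2$. Each pair $(Y_i,Z_s)$ has the law of $(Y,Z_s)$. So the probability in Lemma 6.1 is at most $1/2+o(1)$.

Lemma 6.1 now gives $\gamma_t(s)+\delta_t(s)+r_t(s)/S\ge10^{-4}$. By Lemma 4.3 and Theorem 4.4, there are constants $c_1,C_1>0$ such that
$$\Psi_{t-1}\ge\Big(1-\frac{C_1}{S^2}\Big)\Psi_t+c_1-\varepsilon_t\qquad(1\le t\le S^2).$$
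Iterating from $\Psi_T\ge0$, we obtain
$$\Psi_0\ge c_1e^{-2C_1}S^2-o(S^2).$$
Since $\Psi_0$ is an average of entropies of blocks on at most $2S$ of the last $2U$ legs, this proves Theorem 2.7. The proof of Theorem 1.7 is complete. ∎

## Appendix A: Proof of Lemma 2.2

Given a solution $z$, color a matched half-edge from $v$ to $v'$ by $(z(v),z(v'))$, and color leg $l$ by $(a_l,b_l)$. Every vertex then has a *star* $(a;b_1,\dots,b_d)$ with $\sum_i b_i=\lambda a$.

Let $\sigma$ be the empirical distribution of the stars. There are at most $n^{O(|V|^{d+1})}$ choices for $\sigma$, so it suffices to bound the contribution of one. Together with the data, $\sigma$ determines the color distribution $\mu$ of all half-edges and the color distribution $\nu$ of the $N=dm-u$ matched ones. We may assume that $\nu$ is symmetric. Let $\pi$ be its marginal, and note that $\mathrm{TV}(\mu,\nu)\le u/dm$.

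At most $e^{mH(\sigma)}$ colorings have star distribution $\sigma$. For each of them, the legs receive the required colors with probability at most $2\prod_l\mu(a_l,b_l)$. Write $N_{ab}=N\nu(a,b)$. The matching then respects the colors with probability
$$\frac{\prod_{a<b}N_{ab}!\,\prod_a(N_{aa}-1)!!}{(N-1)!!}\le\Big(\frac{N\prod_{a,b}N_{ab}!}{N!}\Big)^{1/2}\le n^{O(|V|^2)}e^{-NH(\nu)/2}.$$

Symmetrize $\sigma$ in $b_1,\dots,b_d$. This does not decrease its entropy, and each $(a,b_i)$ now has law $\mu$. Since $b_d$ is determined by the other coordinates, the new entropy is $\Phi(\mu)-\Delta$, where
$$\Phi(\mu)=H(a)+(d-1)H(b_1\mid a).$$
Here $\Delta\ge0$ is the relative entropy of $(a,b_1,\dots,b_{d-1})$ with respect to the law that makes the $b_i$ conditionally independent given $a$. By symmetry of $\nu$,
$$\Phi(\nu)=\tfrac d2H(\nu)-\tfrac{d-2}2I(\nu),\qquad I(\nu)=2H(\pi)-H(\nu)\ge0 .$$
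So the contribution of $\sigma$ is at most
$$n^{O(|V|^2)}\,|V|^u\prod_l\mu(a_l,b_l)\cdot\exp\Big(m\big(\Phi(\mu)-\Phi(\nu)\big)-m\Delta-\tfrac{d-2}2mI(\nu)\Big).\tag{A.1}$$

We always have $m|\Phi(\mu)-\Phi(\nu)|=O(u\log n)$. So (A.1) is small enough if $\Delta+I(\nu)\ge n^{-0.9}$.

Otherwise, Pinsker's inequality shows that the law of $(a,b_1,\dots,b_{d-1})$ is within $O(n^{-0.45})$ of $\pi^{\otimes d}$. Also, $b_d=\lambda a-b_1-\dots-b_{d-1}$ has law within $O(u/n)$ of $\pi$. Since $d\ge3$, every Fourier coefficient of $\pi$ satisfies
$$|\hat\pi(\phi)|\le|\hat\pi(\phi)|^2+O(n^{-0.45}).$$
Its modulus is therefore within $O(n^{-0.45})$ of $0$ or $1$. In the second case $\phi(z)$ is constant outside $O(q^2n^{0.55})$ vertices. This is impossible if $z$ is spread and $\phi\neq0$.

It follows that $\mu$ and $\nu$ are within $n^{-0.4}$ of the uniform distribution on $V^2$. Hence $\prod_l\mu(a_l,b_l)\le2|V|^{-2u}$. The derivative of $\Phi$ along the simplex vanishes at the uniform distribution, so
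$$m|\Phi(\mu)-\Phi(\nu)|\le|V|^{O(1)}un^{-0.4}=o(1).$$
Substituting these bounds in (A.1) proves the lemma. ∎

## Appendix B: Proofs of Lemmas 4.1 and 4.2

Let $h$ be the binary entropy function, so that $h(x)\le2\sqrt x$.

*Proof of Lemma 4.1.* We may assume $\alpha<1$. Write $\min(P,(1+\theta)Q)=(1-\alpha)R$, where $R$ is a probability law. Then $P$ is a mixture in which $R$ has weight $1-\alpha$. Likewise $Q$ is a mixture in which $R$ has weight $1-\beta=(1-\alpha)/(1+\theta)$, and $\beta\le\alpha+\theta$.

Conditioning on a binary variable changes mutual information by at most the entropy of that variable. Hence
$$I_P\le(1-\alpha)I_R+\alpha F+h(\alpha),\qquad(1-\beta)I_R\le I_Q+h(\beta).$$
These give the stated inequality. Finally, wherever $P>(1+\theta)Q$ we have $P-Q\le6\theta^{-1}(\sqrt P-\sqrt Q)^2$. ∎

*Proof of Lemma 4.2.* Reveal the configuration with unlabeled legs, the labels of the fixed legs, and $j_1,\dots,j_s$. This determines $G$. We compare each of the two lists of $i$ further legs with a uniform sample, without replacement, from all remaining legs. By the chain rule and the triangle inequality for Hellinger distance, it suffices to show that each successive leg has expected conditional relative entropy $O(K/U)$.

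At a given stage, suppose that $b$ legs remain. Let $\mathcal J$ be the set of remaining pool legs or of remaining spare legs, as appropriate. Its size is $a\ge U/3$, and the next leg is a uniform element of $\mathcal J$.

Let $\kappa$ be the conditional relative entropy of $\mathcal J$ with respect to a uniform $a$-subset. The density bound gives $\mathbf E\kappa\le2K$. Let $\pi_x$ be the conditional probability that $x\in\mathcal J$. We have $H(\mathcal J)\le\sum_xh(\pi_x)$ and $\log\binom ba\ge b\,h(a/b)-\log(b+1)$. Therefore
$$\kappa+\log(b+1)\ge\sum_x\pi_x\log\frac{\pi_x}{a/b}+\sum_x(1-\pi_x)\log\frac{1-\pi_x}{1-a/b}.$$
The second sum is nonnegative. The first is $a$ times the relative entropy of the next leg. Since $\log(b+1)\le K$, the lemma follows. ∎

## References

[1] Á. Backhausz and B. Szegedy. On large-girth regular graphs and random processes on trees. *Random Structures Algorithms* 53 (2018).

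[2] R. Bauerschmidt, J. Huang and H.-T. Yau. Local Kesten–McKay law for random regular graphs. *Comm. Math. Phys.* 369 (2019).

[3] C. Bordenave, M. Lelarge and J. Salez. The rank of diluted random graphs. *Ann. Probab.* 39 (2011).

[4] E. Breuillard and P. Varjú. Entropy of Bernoulli convolutions and uniform exponential growth of linear groups. *J. Anal. Math.* 140 (2020).

[5] A. Coja-Oghlan, A. Ergür, P. Gao, S. Hetterich and M. Rolvien. The rank of sparse random matrices. arXiv:1906.05757.

[6] C. Di, D. Proietti, E. Telatar, T. Richardson and R. Urbanke. Finite-length analysis of low-density parity-check codes on the binary erasure channel. *IEEE Trans. Inform. Theory* 48 (2002).

[7] B. Green, F. Manners and T. Tao. Sumsets and entropy revisited. arXiv:2306.13403.

[8] M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. *Ann. of Math.* 180 (2014).

[9] J. Huang. Invertibility of adjacency matrices for random $d$-regular graphs. *Duke Math. J.* 170 (2021), 3977–4032.

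[10] A. Mészáros. The distribution of sandpile groups of random regular graphs. *Trans. Amer. Math. Soc.* 373 (2020).

[11] H. H. Nguyen and M. M. Wood. Cokernels of adjacency matrices of random $r$-regular graphs. Preprint, 2018.

[12] *Singularity of random regular graphs.* Preprint, arXiv:2612.20674, 2026.

[13] V. H. Vu. Recent progress in combinatorial random matrix theory. *Probab. Surv.* 18 (2021); arXiv:2005.02797.

[14] N. C. Wormald. Models of random regular graphs. In *Surveys in Combinatorics, 1999*. Cambridge University Press.
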